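\documentclass[aps,prl,showpacs,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\newcommand{\M}{{\mathbf M}}
\newcommand{\m}{{\mathbf m}}
\newcommand{\h}{{\mathbf h}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\re}{\operatorname{Re}}

\title{No return to axial symmetry for highly permeable rotating ferrofluid drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theories based on ellipsoidal shapes predict that a ferrofluid drop in a
rapidly rotating magnetic field loses its axial symmetry at intermediate field
strengths and regains it in strong fields. We remove the restriction to
ellipsoids and prove that for a linear fluid of sufficiently large
susceptibility $\chi$ the symmetry of the ground state never returns. For every
Bond number above a threshold of order $\chi^{-5/6}(\ln\chi)^{1/6}$ all drops
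of revolution, including rings, are separated from the lowest energy by a
positive gap. The gap survives weak saturation of the magnetization. The
required susceptibility is independent of the field, but its value is not
determined.
\end{abstract}

\pacs{47.20.Ky, 47.55.Dz, 75.50.Mm}

\maketitle

Whether a fluid body shares the symmetry of the forces acting on it is an old
question. For rotating self-gravitating masses it can be studied with
ellipsoids, which are exact figures of equilibrium \cite{Chandra}. For bodies
held together by surface tension, such as nuclei \cite{BoWh} or drops in an
electric field \cite{Taylor}, ellipsoids are only trial shapes. A transition
found with their help need not occur once all shapes are admitted.

Drops of ferrofluid \cite{Ro} in a rapidly rotating field are a case in point.
Bacri, Cebers and Perzynski observed oblate, elongated and again oblate forms
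with increasing field \cite{BCP,CeLa}. Morozov, Engel and Lebedev minimized the
energy over three-axes ellipsoids \cite{MoLe,MEL,LEMB}. For permeabilities
above about $5.1$ they found axial symmetry to be broken in a bounded interval
of field strengths, beyond which the spheroid re-enters. On the other hand, flat
drops in strong fields are known to grow peaks along their rim
\cite{BCP,CeLa,MEL}, and rings have been seen as well \cite{JEBCP}. Work beyond
the ellipsoid has been mainly numerical. It includes spiked drops in two
dimensions \cite{BCLP} and boundary element computations of star-like drops and
of their growth rates at selected parameters \cite{EKPC,LSC}. These studies do
not decide whether some other body of revolution is optimal in strong fields.

In this letter we settle that question for large susceptibility. We make no
ansatz for the shape and show that the range of broken symmetry is not a
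bounded interval but contains a whole half-line.

By a drop we mean any bounded connected open set $\Om$ of volume
$V=4\pi R^3/3$ whose boundary has finite area $S$. Edges, tips, holes and
cavities are allowed. The field has amplitude $G$ and rotates in the $xy$ plane
with frequency $\omega$. As in \cite{MEL} we add the surface energy $\sigma S$
to the magnetic energy averaged over one period, and we start with the linear
law $M=\chi H$. Lengths are measured in units of $R$, so that $V=4\pi/3$, and
energies in units of $\sigma R^2$. The Bond number is $B=\mu_0G^2R/\sigma$.

Put $w=x+iy$ and $\mu=1+\chi 1_\Om$, where $1_\Om$ is the indicator function of
the drop. The field is $G\na\re(e^{-i\omega t}u)$, where $u=w-\phi$ solves
$\na\cdot(\mu\na u)=0$ and $\phi$ decays at infinity. With
$\M=\chi1_\Om\na u$ the energy is
\begin{equation}\label{E}
 E=S-\frac B4A,\qquad A=\re\int\M\cdot\na\bar w .
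\end{equation}
For an ellipsoid with demagnetization factors $n_x,n_y$ one has
$A=\chi V[(1+\chi n_x)^{-1}+(1+\chi n_y)^{-1}]$, and (\ref{E}) is the
energy of \cite{MEL}. Let $E_{\rm min}$ be the infimum of $E$ over all
drops, and $E_{\rm ax}$ the infimum over drops invariant under rotations about
the $z$ axis.

Our main result is the following theorem. {\it There are numbers $\chi_0$ and
$C_1$ such that for all $\chi\ge\chi_0$}
\begin{equation}\label{main}
 E_{\rm ax}>E_{\rm min}\quad\text{\it if}\quad
 B\ge C_1\chi^{-5/6}(\ln\chi)^{1/6}.
\end{equation}
There is no upper limit on $B$, and neither existence nor smoothness of an
optimal shape is assumed.

The mechanism is an alternative. If the field just outside an axisymmetric drop
is strong somewhere, a needle placed there lowers the energy. Small added pieces
are known to destabilize perfect conductors in a similar way
\cite{MuNo,GoRu}. If the outer field is nowhere strong, some part of the drop
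carries little meridional flux, and cutting slots into this part lowers the
energy. Thin rings are treated separately.

For the proof we suppose that $\Om$ is axisymmetric with
$E\le E_{\rm min}+\tau$ and derive a contradiction for some
$\tau(\chi,B)>0$. We write $X\lesssim Y$ for $X\le CY$, and $C,c$ denote
positive constants independent of $\chi$, $B$ and $\Om$. Two large numbers
$\kappa,C_0$ and a small number $\gamma$ will be fixed in this order. Then
$\chi$ is taken large and finally $\tau$ small.

We need the two variational principles of magnetostatics,
\begin{align}
 A&=\min_{\phi}\Big[\chi\int_\Om|\na(w-\phi)|^2+\int|\na\phi|^2\Big]
 \label{Amin}\\
  &=\max_{\M}\Big[\int\Big(2\re\M\cdot\na\bar w-\frac{|\M|^2}\chi\Big)
   -W(\M)\Big].\label{Amax}
\end{align}
Here $\M$ vanishes outside $\Om$, and $W(\M)=\int|\na\psi|^2\le\int|\M|^2$ with
$\Delta\psi=\na\cdot\M$. Expanding (\ref{Amin}) shows that the deficit
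$D=2\chi V-A$ is
\begin{equation}\label{D}
 D=\max_\phi\Big[2\chi\re\int_\Om\na\bar w\cdot\na\phi-\int\mu|\na\phi|^2\Big],
\end{equation}
so that $D=\int\mu|\na\phi|^2$ for the true potential. Let primes refer to a
second body $\Om'$. If $\M+\m$ vanishes outside $\Om'$, then (\ref{Amax})
gives
\begin{equation}\label{trial}
 A'-A\ge2\re\int_{\Om'\setminus\Om}\!\m\cdot\na\bar u
 -\int\frac{|\m|^2}\chi-W(\m).
\end{equation}

The body $\Om'$ may have finitely many pieces, since joining them by
arbitrarily thin threads does not decrease $A'$. It may also have a different
volume $V'=(1+\nu)V\le2V$. Rescaling it to volume $V$ gives
$(1+\nu)(E-\tau)\le(1+\nu)^{1/3}S'-BA'/4$. With $A\le2\chi V$ this implies
\begin{align}
 E'-E+2\tau&\ge E\,(V'-V)/V &&(V'\le V),\label{less}\\
 E'-E+2\tau&\ge-B\chi(V'-V)/2 &&(V'\ge V),\label{more}
\end{align}
where (\ref{more}) requires $S'\le3S$.

In cylindrical coordinates axial symmetry gives $u=f(r,z)e^{i\theta}$ with $f$
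real, continuous and zero on the axis, and
\begin{equation}\label{f}
 \na\cdot(\mu\na f)=\varrho,\qquad\varrho=\mu f/r^2 .
\end{equation}
By the maximum principle \cite{GT} $f\ge0$, and on any bounded region $f$ attains
its maximum on the boundary. Moreover
\begin{equation}\label{fr}
 f\le r+CD^{1/3}.
\end{equation}
To see this let $g=f-r$ equal $g_1>0$ at a point of radius $r_1$. The component
of $\{f>r_1+3g_1/4\}$ containing that point is unbounded. Hence $g>g_1/2$ on a
path whose projection on the $r$ or the $z$ axis has length at least $g_1/8$.
Integrating along the lines from this path to infinity we get
$g_1^3\lesssim\int|\na g^2|\,drdz\le\int(|\na g|^2+g^2/r^2)\,r\,drdz\le D$.

Next we collect three geometric facts. Let $\Sigma$ be the meridional section
of the drop, $\delta$ its diameter and $r_m$ its largest radius. For
$x=(r,z)\in\overline\Sigma$ let $K_s$ be the disk of radius $s$ about $x$, $T_s$ the
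torus it generates, and $S(T_s)$ the surface area of the drop inside $T_s$.
If $s\le r/2$ and $\Sigma\not\subset K_s$, then
\begin{equation}\label{dens}
 S(T_s)+|\Om\cap T_s|/s\gtrsim rs .
\end{equation}
Indeed, $\Sigma$ is connected, so each smaller circle about $x$ either meets
$\partial\Sigma$ or lies in $\Sigma$. One of the two cases occurs for half of the
radii.

Second, if $\delta>2s$, we may sum (\ref{dens}) over a maximal $2s$-separated
set of points with $r\ge2s$. The $s$-neighborhood $U_s$ of $\Om\cap\{r\ge2s\}$
therefore has volume
\begin{equation}\label{nbhd}
 |U_s|\lesssim sS+1 .
\end{equation}

Third, for each $b>0$ there is a cutoff function $\eta_b$, equal to one on
$\Om\cap\{0<r\le b\}$, with
\begin{equation}\label{cover}
 |\na(\eta_bw)|\lesssim1,\qquad|\{\eta_b\ne0\}|\lesssim bS+b^3+1 .
\end{equation}
For this, assign to each $(r,z)\in\Sigma$ with $r\le b$ the ball of radius $2r$
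centered on the axis at height $z$. If one ball contains $\Om$ we keep only this
one. Otherwise (\ref{dens}) applies with $s=r/2$, and Vitali's covering lemma
selects disjoint balls of total volume $\lesssim bS+V$ whose fivefold
enlargements cover all the others. We take for $\eta_b$ the supremum of the
standard cutoffs of the enlarged balls.

We now estimate the overall size of the drop and the maximum $F$ of $f$ on
$\overline\Om$ in terms of
\begin{equation}
 a=(\chi^2B)^{1/5},\qquad\ep=\chi/a^3=(B\chi^{1/3})^{-3/5}.
\end{equation}
Consider first {\it strong fields}, $B\ge C_0\chi^{-1/3}$, where $\ep$ is small.
The spheroid with semiaxes $a,a,a^{-2}$ has $n_x\lesssim a^{-3}$ \cite{LL} and
thus $S+BD/4\lesssim a^2$. Comparison with it gives for our drop
\begin{equation}\label{strong}
 S\lesssim a^2,\quad D\lesssim\ep^2a^3,\quad
 E\le-B\chi V(\tfrac12-C\ep).
\end{equation}
On $\Om\cap\{r>2F\}$ we have $|\phi|/r\ge1/2$, so this set has volume at most
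$4D/\chi\lesssim\ep$. Using the best multiple of $\eta_bw$ with $b=2F$ in
(\ref{D}) we then find $D\gtrsim\chi^2/(\chi+ba^2+b^3)$. Since
$D\lesssim\chi^2/a^3$ and $\chi=\ep a^3$, it follows that $F\gtrsim a$. Also
$V\le\delta S$, so $\delta\gtrsim a^{-2}$.

For $B<C_0\chi^{-1/3}$ we compare with prolate spheroids lying in the field
plane. For a large semiaxis $l$ they have \cite{LL}
\begin{equation}\label{prolate}
 S_l\simeq\pi^2l^{1/2},\quad n\simeq\frac{\ln l^{3/2}}{l^3},\quad
 \frac1{A_l}\le\frac1{\chi V}+\frac nV,
\end{equation}
where $\simeq$ means that the ratio tends to one. The choice $l^3=\chi\ln\chi$
gives $A_l\gtrsim\chi$ and $S_l\lesssim(\chi\ln\chi)^{1/6}$. If $C_1$ in
(\ref{main}) is large, our drop therefore has $E\le-cB\chi$, and hence
\begin{equation}\label{weak}
 A\gtrsim\chi,\qquad S\lesssim B\chi .
\end{equation}

In this range of fields the drop cannot be a thin ring, $\delta\le\gamma r_m$.
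Suppose it is. Put $L=\ln(r_m/\delta)$ and let $s$ be the meridional distance
from an outermost point. In (\ref{Amin}) we use
\[
 \phi=\big[(1-t)r_m\xi_1+(r-r_m)\xi_2\big]e^{i\theta}.
\]
Both cutoffs equal one for $s\le\delta$. The first falls linearly in $\ln s$ to
zero at $s=r_m/2$, the second linearly in $s$ to zero at $s=2\delta$. The
Dirichlet integral of $r_m\xi_1e^{i\theta}$ is $4\pi^2r_m^3L^{-1}[1+O(1/L)]$, and
that of the second term is $\lesssim r_m\delta^2$. On the drop
$w-\phi=tr_me^{i\theta}$. With $|X+Y|^2\le2|X|^2+2|Y|^2$, $8\pi^2<80$ and the
best $t$ we obtain
\[
 A\le\Big(1+\frac{3\delta}{r_m}\Big)A_1+Cr_m\delta^2,\quad
 \frac1{A_1}=\frac1{\chi V}+\frac L{80r_m^3}.
\]
The perimeter of $\Sigma$ is at least $2\delta$ and at least
$2\sqrt{\pi|\Sigma|}$, where $|\Sigma|\ge V/2\pi r_m$. Thus
\begin{equation}\label{Sring}
 S\ge4\pi(1-\gamma)\max\big(r_m\delta,\sqrt{2\pi r_m/3}\big).
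\end{equation}
Now $A_1\lesssim\chi^{1/3}r_m^2L^{-2/3}$ and
$\delta^2\lesssim\gamma S\lesssim\gamma B\chi$. Therefore
$B(A-A_1)/S\lesssim C_0L^{-2/3}+C_0^{3/2}\gamma^{1/2}$, and for small $\gamma$
we have $E\ge0.99\,S-BA_1/4$.

Take the prolate spheroid with $l^{1/2}=S/10.2$. By (\ref{Sring}) the ratio
$k=l/r_m$ is at least $3$, and $l^{1/2}\ge r_m\delta$, which means
$\ln l^{3/2}\le L+2\ln k$. For small $\gamma$ both $L$ and $l$ are large, the
latter because $V\lesssim\gamma^2r_m^3$. So (\ref{prolate}) gives
$S_l\le0.98\,S$ and
\[
 \frac Vn\ge\frac{4k^3r_m^3}{L+2\ln k}\ge\frac{80r_m^3}L .
\]
Then $A_l\ge A_1$, and the spheroid lowers the energy by at least
$0.01\,S\ge0.04\pi>\tau$, a contradiction.

Hence $\delta>\gamma r_m$. Now (\ref{dens}) at an outermost point gives
$r_m^2\lesssim S$. Using $\phi=\eta_{r_m}w$ in (\ref{Amin}) we get
$\chi\lesssim A\lesssim r_mS+1\lesssim S^{3/2}\lesssim(B\chi)^{3/2}$. Only
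{\it intermediate fields}, $c\le B\chi^{1/3}<C_0$, are left. Here $\chi$ and $A$
are of order $a^3$, $S$ is of order $a^2$, and $r_m$, $\delta$ and $1/B$ are of
order $a$. Also $D\le2\chi V\lesssim a^3$, so $F\lesssim a$ by (\ref{fr}).

Again $F\gtrsim a$. To show this take $b=ca$ with $c$ small. From
$\na\cdot\M=\Delta\phi$ and (\ref{cover}) we have
\[
 \Big|\int\M\cdot\na(\eta_b\bar w)\Big|
 =\Big|\int\na\phi\cdot\na(\eta_b\bar w)\Big|\le\frac A2 .
\]
The rest of $A$ in (\ref{E}) comes from $\Om_b=\Om\cap\{r>b\}$. Schwarz's
inequality then gives $\chi\int_{\Om_b}|\na u|^2\gtrsim a^3$. Let $\zeta$ be a
cutoff equal to one on $\Om_b$ and zero outside $U_{b/2}$. Multiplying (\ref{f})
by $\zeta\min(f,F)$, integrating, and using (\ref{nbhd}) and $D\lesssim a^3$ we
find
\[
 a^3\lesssim\chi\int_{\Om_b}|\na u|^2\le F\int\mu|\na f||\na\zeta|\lesssim Fa^2 .
\]

From here on strong and intermediate fields are treated together. We introduce
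a length $d$ and a potential difference $\la$ by
\begin{equation}\label{dl}
 (d,\la)=\begin{cases}
 (\kappa/B\chi,\ \chi^{1/3}d)&\text{strong fields},\\
 (1,\ \ln\chi)&\text{intermediate fields}.\end{cases}
\end{equation}
In the first case $d=\kappa\ep/a^2$, and we choose $C_0$ so that $\kappa\ep$ is
small. In both cases $d\le1$ and $\delta>2d$, and as $\chi\to\infty$
\begin{equation}\label{scales}
 \frac F\la\gtrsim\Big(\frac ad\Big)^{2/3}\gtrsim\chi^{2/9},\qquad
 \frac{B\la^2}d(\ln\chi)^5\to0,
\end{equation}
uniformly in $B$.

We turn to the needles. Let $x$ lie outside the drop at distance $s\le d$. Add a
prolate spheroid centered at $x$, with direction $\e$, length $s$ and aspect
ratio $\chi^{1/2}$. Its volume $V_N$ is of order $s^3/\chi$, its area is of order
$s^2/\chi^{1/2}$, and $\chi n\lesssim\ln\chi$. The best uniform $\m$ along $\e$
in (\ref{trial}) gives
$A'-A\ge\chi V_N|\langle\e\cdot\na u\rangle|^2/(1+\chi n)$, where the brackets
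denote the average over the needle. Hence (\ref{more}) requires
\begin{equation}\label{needle}
 |\langle\e\cdot\na u\rangle|^2\lesssim
 \Big(1+\frac1{B\chi^{1/2}s}+\frac\tau{Bs^3}\Big)\ln\chi .
\end{equation}
The mean of $\e\langle\e\cdot\na u\rangle$ over all directions is $\na u(x)/3$,
because $u$ is harmonic around $x$ and by rotational covariance only harmonics
of degree one contribute. So (\ref{needle}) also bounds $|\na f(x)|^2$.

On every unit ball $\int|\na u|^2\lesssim1+D\lesssim\chi$. By the theorem of
De~Giorgi and Nash \cite{GT}, $u$ is then H\"older continuous with exponent and
constant depending only on $\chi$. Thus there is $s_1(\chi,B)\le d$ such that
$f$ changes by at most $\la/2$ over distances up to $s_1$. We require
$\tau\le Bs_1^3$ and integrate the gradient bound over $s_1\le s\le d$ along the
segment from $x$ to the nearest point $x'$ of $\overline\Om$. The result is
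$\lesssim(\ln\chi)^{1/2}[d+(d/B)^{1/2}\chi^{-1/4}]$, which is less than $\la/2$ in
both cases of (\ref{dl}). Therefore
\begin{equation}\label{mod}
 |f(x)-f(x')|\le\la\quad\text{if}\quad{\rm dist}(x,\Om)\le d .
\end{equation}

We use (\ref{mod}) to locate a part of the drop with a weak meridional field.
The tool is the Caccioppoli inequality \cite{GT} for
\[
 v=\big(e^{f/\la}-e^{F/2\la}\big)_+,
\]
where $X_+=\max(X,0)$. Let the cutoff $\eta$ equal one within distance $d/2$
of the drop and zero beyond distance $d$. Multiply (\ref{f}) by
$\eta^2v\,dv/df$ and integrate. Since $v$ is convex in $f$ and
$dv/df\ge v/\la$, we get
\begin{equation}\label{cacc}
 \int\eta^2\Big(\mu|\na v|^2+\frac{\varrho v^2}\la\Big)\le4\int v^2|\na\eta|^2 .
\end{equation}
No factor $\chi$ appears on the right, as $\na\eta=0$ in the drop.

Choose $x_1\in\overline\Sigma$ with $f(x_1)=F$. Let $x_{i+1}$ maximize $f$ among
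the points of $\overline\Sigma$ at distance at least $d$ from $x_1,\dots,x_i$,
and continue as long as such a point with $f\ge3F/4$ exists. Every
$x'\in\overline\Sigma$ with $f(x')\ge3F/4$ is then within distance $d$ of some
$x_i$ with $f(x_i)\ge f(x')$. By (\ref{mod}), outer points whose nearest point
is of this kind contribute $\lesssim\sum_i(r_i+d)v(x_i)^2$ to the right side of
(\ref{cacc}).

At the other contributing points $v^2\lesssim e^{3F/2\la}$ and $f>F/2$. Those with
$r<F/4$ have $|\phi|/r\ge1$ and fill a volume at most $D$. Those with $r\ge F/4$
lie in $U_d$. Together they contribute $\lesssim a^3d^{-2}e^{3F/2\la}$, which by
(\ref{scales}) is less than $d\,v(x_1)^2$. The disks $K_{d/2}$ about the $x_i$
are disjoint. So one of these points, to be called $x_0=(r_0,z_0)$, satisfies
\begin{equation}\label{good}
 \int_{K_{d/2}}\Big(\mu|\na v|^2+\frac{\varrho v^2}\la\Big)r\,drdz
 \lesssim(r_0+d)\,v_0^2,
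\end{equation}
where $v_0=v(x_0)$. All disks and tori are now centered at $x_0$.

This point is far from the axis. Set $v=0$ for $r\le0$ and put $Q=F/2\la$. The
integrand of (\ref{good}), including the factor $r$, is at least $Qv^2/r$ and at
least $Q^{1/2}|\na v^2|$. On each circle about $x_0$ the maximum of $v$ is at
least $v_0$. Hence either $v\ge v_0/2$ on the whole circle or
$\oint|\na v^2|\ge v_0^2$. The left side of (\ref{good}) is thus
$\gtrsim v_0^2\min[Qd^2/(r_0+d),\,Q^{1/2}d]$, and we conclude that
\begin{equation}\label{r0}
 r_0\gtrsim d\,(F/\la)^{1/2}\gg d .
\end{equation}

Now (\ref{good}) gives $\int_{K_{d/2}}|\na v|^2drdz\lesssim v_0^2$, and we use the
argument of Courant and Lebesgue. The squared oscillation of $v$ on a circle of
radius $s$ is at most $2\pi s\oint|\na v|^2$. Integration with $ds/s$ yields a
circle of radius $s_*\in(cd,d/2)$ on which the oscillation is at most $v_0/2$.
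On this circle $v\ge v_0/2$ and $f_*\le f\le f_*+\la$, where $f_*$ is the minimum
of $f$ there. Hence $f\le f_*+\la$ in $K=K_{s_*}$.

Where $f>f_*-\la$ we have $v\gtrsim v_0$, so (\ref{good}) implies
\begin{equation}\label{top}
 \int_{K\cap\{f>f_*-\la\}}\big(\mu|\na f|^2+\la\varrho\big)\,drdz\lesssim\la^2 .
\end{equation}
To control the rest of $K$, multiply (\ref{f}) by $\min[\la,(f_*-f)_+]$, which
vanishes on $\partial K$. This bounds $\la\int\varrho$ over $\{f\le f_*-\la\}$
by a multiple of the first term in (\ref{top}). With (\ref{r0}) and $f\le F+\la$
we obtain on $K$
\begin{equation}\label{charge}
 q=\int_K\varrho\,drdz\lesssim\la,\qquad\varrho\lesssim\chi\la/d^2 .
\end{equation}
Any density on $K$ with these two bounds obeys
\begin{equation}\label{log}
 \int_K\varrho(x')\ln\frac d{|x-x'|}\,d^2x'\lesssim\la\ln\chi,
\end{equation}
as is seen by splitting the integral at $|x-x'|=d/\chi$.

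We need Talenti's comparison theorem \cite{Tal} in the following form. Let
$-\na\cdot(k\na\psi)=\varrho_1\ge0$ in a planar disk $|x|<s$, with bounded
$k\ge1$ and $\psi=0$ on the boundary. Then
$\psi\le(2\pi)^{-1}\int\varrho_1^*\ln(s/|x|)\,d^2x$, where $\varrho_1^*$ is the
symmetric decreasing rearrangement of $\varrho_1$. We apply this in $K$ with
$k=\mu r/(r_0-d)$ and $\varrho_1=\varrho r/(r_0-d)$, and (\ref{log}) gives
$\psi\lesssim\la\ln\chi$. The sum $f+\psi$ solves the homogeneous equation, so
$f\ge f_*-\psi$. Finally we multiply (\ref{f}) by $(f_*-f)_+$, integrate over
$K$ and add (\ref{top}). The outcome is
\begin{equation}\label{quiet}
 \mathop{\rm osc}_K f\lesssim\la\ln\chi,\quad
 \int_K\mu|\na f|^2drdz\lesssim\la^2\ln\chi .
\end{equation}

We can now cut the slots. Let $P=\Om\cap T_s$ with $s_*/4<s<s_*/2$. Put
$p=(\ln\chi)^{-2}$ and let $N$ be the integer part of $r_0/d$. From $P$ we remove
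$N$ equal and equally spaced closed sectors in $\theta$, leaving ribs that make
up the fraction $p$ of all angles. The body stays connected. For intermediate
fields we also add the torus $Z\subset T_s$ about $x_0$ whose section has the
same area as that of $P$. For strong fields $Z$ is empty. The resulting body is
$\Om'$.

For almost every $s$ the area changes by
\[
 S'-S\le-(1-p)S(T_s)+\frac{d|P|}{ds}+C\frac{|P|}d+S_Z .
\]
The second term bounds the new surface on $\partial T_s$, the third the $2N$ side
walls, and $S_Z$ is the area of $Z$. For small $\alpha>0$ the logarithm of
$|P|+\alpha r_0d^2$ grows by at most $C\ln(1/\alpha)$ over the range of $s$. We
may therefore choose $s$ such that
$d|P|/ds\lesssim(|P|/d+\alpha r_0d)\ln(1/\alpha)$. Fixing $\alpha$ small and using
(\ref{dens}) we arrive at
\begin{equation}\label{area}
 S'-S\le-cr_0d+C|P|/d+S_Z .
\end{equation}

For the magnetic energy we send the meridional flux through the ribs and move
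the azimuthal magnetization from $P$ to $Z$. Let $j(\theta)$ equal $-1$ in the
slots and $1/p-1$ on the ribs. It has mean zero and period $2\pi/N$. Hence
$je^{i\theta}$ has a $2\pi$-periodic primitive $J$, and integration by parts gives
$|J|\lesssim1/N$. Let $\zeta$ now be a cutoff equal to one on $K_{s_*/2}$ and zero
outside $K$, and put
\begin{align*}
 \h&=\zeta je^{i\theta}\na f-rJ\,(\na\zeta\cdot\na f)\,\e_\theta,\\
 \m&=\chi1_\Om\h+i\chi(1_Z-1_P)\frac fr\,e^{i\theta}\e_\theta .
\end{align*}
Then $\M+\m$ vanishes outside $\Om'$. The two terms of $\m$ are orthogonal at
every point, $|\h|\lesssim|\na f|/p$, and by (\ref{f})
\begin{equation}\label{div}
 \na\cdot(\m+\h)=e^{i\theta}\Big[\zeta j\varrho-\chi(1_Z-1_P)\frac f{r^2}\Big].
\end{equation}

By (\ref{r0}) and (\ref{quiet}), $f/r^2$ varies on $K$ by a bounded factor. So
the modulus of (\ref{div}) is at most $1/p$ times an axisymmetric density with
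integral $\lesssim q$ over $K$ and the bounds (\ref{charge}). Integrating the
Coulomb kernel around the axis gives at most $C\ln(r_0/|x-x'|)$ for meridional
points $x,x'\in K$. With (\ref{log}) we find
\[
 W(\m+\h)\lesssim p^{-2}r_0\big[\la^2\ln\chi+q^2\ln(r_0/d)\big].
\]
The second term in the bracket is at most a multiple of the first. This is
clear if $r_0/d\le\chi^2$. Larger $r_0$ can occur only in strong fields, where
$r_0\gtrsim a$ and $f\lesssim r$ on $K$ by (\ref{fr}), so that
$q\lesssim\chi d^2/r_0\le d(d/r_0)^{1/2}$.

We insert $W(\m)\le2W(\m+\h)+2\int|\h|^2$ and (\ref{quiet}) into (\ref{trial})
and obtain
\[
 A-A'\le\chi\int(1_P-1_Z)\frac{f^2}{r^2}+Cr_0\la^2(\ln\chi)^5 .
\]
By (\ref{scales}), $B$ times the last term is negligible compared with $r_0d$.
Together with (\ref{area}) this gives
\begin{multline}\label{gain}
 E'-E\le-cr_0d+C_2\frac{|P|}d+S_Z\\
 +\frac{B\chi}4\int(1_P-1_Z)\frac{f^2}{r^2}.
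\end{multline}
The constant $C_2$ stems only from the numerical constants in (\ref{dens}) and
(\ref{good}). It does not depend on $\kappa$, $C_0$ or $\gamma$, and we fix
$\kappa=16C_2$.

In strong fields $f(x_0)\gtrsim a$, so (\ref{fr}) and (\ref{strong}) give
$f^2/r^2\le1+C\ep^{2/3}\le3/2$ on $K$. As $1/d=B\chi/\kappa$, (\ref{gain}) becomes
$E'-E\le-cr_0d+\frac7{16}B\chi|P|$. The volume has decreased by $(1-p)|P|$, so
(\ref{less}) and (\ref{strong}) require $E'-E\ge\frac7{16}B\chi|P|-2\tau$. For
$2\tau<cd^2$ this is impossible.

In intermediate fields $d=1$, and $r_0\gtrsim(a/\la)^{1/2}$ is large. We have
$|P|\le V$ and hence $S_Z\lesssim r_0^{1/2}$. On $K$ the potential $f$ is of order
$a$ and $r\lesssim a$. Thus (\ref{charge}) gives
\[
 B\chi|P|\lesssim B\chi\int_P\frac{f^2}{r^2}\lesssim Bar_0q\lesssim r_0\la .
\]
The sections of $P$ and $Z$ have equal areas, and the relative variations of $f$
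and $r$ on $K$ are $\lesssim(\la/a)^{1/2}$. The last term of (\ref{gain}) is
therefore $\lesssim r_0\la^{3/2}a^{-1/2}$, and $E'-E\le-cr_0/2$ for large $\chi$.
On the other hand $S'\le S$ and $V'-V\lesssim p|P|$, so (\ref{less}) and
(\ref{more}) require $E'-E\ge-Cr_0/\ln\chi-2\tau$. This is again impossible. All
conditions on $\tau$ involved only $\chi$ and $B$, so
$E_{\rm ax}\ge E_{\rm min}+\tau$, and (\ref{main}) is proved.

Real ferrofluids saturate, which matters for the measured shapes \cite{MEL}.
Since (\ref{main}) is a strict inequality, it persists when saturation is weak.
For a general law the energy density $M^2/2\chi$ underlying (\ref{Amax}) is
replaced by $\int_0^MH(M')\,dM'$. For the Langevin law with initial
susceptibility $\chi$ this is at least $M^2/2\chi$, so $E_{\rm ax}$ cannot
decrease. Now fix a drop whose linear energy is below the linear $E_{\rm ax}$,
and a bounded trial magnetization that already shows this. As the saturation
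magnetization $M_\infty$ grows, the two energy densities approach each other
uniformly for bounded $M$. For every pair $\chi,B$ in (\ref{main}) we thus have
$E_{\rm ax}>E_{\rm min}$ for the Langevin law too, once $M_\infty/G$ exceeds a
value depending on $\chi$ and $B$.

The theorem has limits. We have not computed $\chi_0$ and make no claim for the
value $\chi=14.3$ of the experiment in \cite{MEL}. Nor have we shown that the
threshold in (\ref{main}) is optimal. The proof compares energies, so it neither
excludes metastable axisymmetric drops nor identifies the best shape. It is
compatible with the observed return to a roughly circular outline, because in
strong fields the needles and slots are tiny compared with the drop. What it
shows is that for large $\chi$ this return is never a restoration of axial
symmetry in the ground state, however strong the field.

\end{document}
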